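\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{The $E(n)$-completion of a finite $H$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Spc}{\mathcal{S}_{*}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\begin{abstract}
We compare the completion of a space with respect to the Johnson--Wilson spectrum $E(n)$ with its Bousfield localization. Bendersky and Thompson found that for $n=1$ the two can differ on an odd sphere, but only in the lowest dimensions. We prove that they agree in high dimensions at every height, at every prime, and for every finite $H$-space. The $p$-adic completion has the homotopy groups of the $K(n)$-localization above dimension $n+2$. The $p$-local completion has those of the $E(n)$-localization in all large dimensions, and the unstable Adams spectral sequence converges to them. We also show that the $v_n$-periodic Goodwillie tower converges on every finite $H$-space.
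\end{abstract}

\maketitle

\section{\bf $E$-completion and $E$-localization}\label{intro}

Fix a prime $p$, which may be $2$, and an integer $n\ge 1$. Let $E=E(n)$ be the Johnson--Wilson spectrum, with an $A_\infty$ structure \cite{An}, and let $L_n$ be stable $E$-localization. We write $\Spc$ for the $\infty$-category of pointed spaces, so limits, colimits and fibers are meant in the homotopy sense. The pointed mapping space is $\Map(A,B)$. The $m$-connected cover and the $m$th Postnikov section of $A$ are $A\langle m\rangle$ and $\tau_m A$.

There are two versions of the Bendersky--Thompson completion (\cite{BT}, \cite{Bo03}), and we treat them together. In the \emph{$p$-local case}, $\M$ is the category of $E$-modules, $E\{A\}=E\wedge A$, and $LA$ is the Bousfield localization $A_E$ of the space $A$. In the \emph{$p$-adic case}, $\M$ is the category of $p$-complete $E$-modules, $E\{A\}=(E\wedge A)^\wedge_p$, and $LA=A_{E/p}$. By \cite{BoK}, $A_{E/p}$ is the same as $A_{K(n)}$.

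In either case $\Gamma A=\Omega^\infty E\{A\}$ is a triple on $\Spc$. The completion of $A$ is $\Tot\Gamma^{\bullet+1}A$. It is written $\hat A_E$ in the $p$-local case and $\hat A_{\hat E}$ in the $p$-adic case. For $n=1$ these are the $K$-completion and the $p$-adic $K$-completion. The $\Tot$ tower gives the unstable Adams spectral sequence based on $E$, with
\[
E_2^{s,t}(A)=\pi^s\pi_t\Gamma^{\bullet+1}A .
\]
The spaces $\Gamma^{s+1}A$ are local, so $LA$ maps to the tower. One would like to know how close the completion is to $LA$, since this decides what the spectral sequence computes. For spectra the completion is the localization, by a theorem of Hopkins and Ravenel.

For spaces the known answers are at height one. Mahowald and Thompson \cite{MT} determined the $K$-localization of an odd sphere, and Bousfield \cite{BoH} treated many $H$-spaces at odd primes. Bendersky and Thompson \cite{BT} showed that for $p$ odd the $K$-localization and the $K$-completion of an odd sphere have the same $\pi_j$ for $j\ge2$. The spectral sequence was then applied to various Lie groups, for example in \cite{BD}. In \cite{BT2} Bendersky and Thompson show that the fundamental groups can differ, so that some spheres are $K$-bad. For $n\ge2$, Thompson \cite{Th} has a change of rings theorem for the $E_2$-term, and a vanishing theorem when $(p-1)\nmid n$. We know of no earlier comparison of the completion with the localization at these heights, even for $S^3$.

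\begin{definition}\label{finite}
A finite $H$-space is a connected $H$-space $X$ which either is a finite complex, or is simply connected and $p$-local with $H_*(X;\Z_{(p)})$ finitely generated over $\Z_{(p)}$.
\end{definition}

We do not assume that $X$ is homotopy associative or that its homology is torsion free. Compact connected Lie groups are examples, and so are the odd spheres localized at an odd prime. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a finite $H$-space.
\begin{enumerate}
\item The map $X_{K(n)}\to\hat X_{\hat E}$ induces an isomorphism in $\pi_j$ for $j\ge n+3$ and a monomorphism for $j=n+2$. The same is true for the iterated loop spaces of $X$, and for every infinite loop space.
\item The map $X_E\to\hat X_E$ induces an isomorphism in $\pi_j$ for all sufficiently large $j$.
\end{enumerate}
\end{theorem}

This comes from an unstable form of the Hopkins--Ravenel theorem. Let $F_sA$ be the fiber of $LA\to\Tot_s\Gamma^{\bullet+1}A$.

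\begin{theorem}\label{convergence}\leavevmode
\begin{enumerate}
\item Let $X$ be any of the spaces in Theorem \ref{main}(i). In both the $p$-local and the $p$-adic case there are $N$ and $j_0$ such that $F_{s+N}X\to F_sX$ is zero on $\pi_j(-;\Z/p)$ for all $s\ge0$ and $j\ge j_0$.
\item Let $X$ be a finite $H$-space. In the $p$-local case the tower $\{\pi_jF_sX\}_s$ is pro-trivial for each sufficiently large $j$.
\end{enumerate}
\end{theorem}

Thus in high stems the mod $p$ spectral sequence has a horizontal vanishing line at a finite page, and the integral spectral sequence of a finite $H$-space converges completely to $\pi_*X_E$. In Section \ref{conclusion} we identify the periodic homotopy of $X_E$, and we describe the localization of an odd sphere by $n+1$ infinite loop spaces.

The method also applies to the Goodwillie tower $\{P_k\}$ of the identity functor.

\begin{theorem}\label{phigood}
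Let $\Psi$ be the Bousfield--Kuhn functor of height $n$, or its $K(n)$-localization. For every finite $H$-space $X$ the map $\Psi X\to\lim_k\Psi P_kX$ is an equivalence.
\end{theorem}

In the language of Behrens and Rezk, finite $H$-spaces are $\Phi$-good, so their $v_n$-periodic homotopy is given by topological Andr\'e--Quillen cohomology (\cite{BR}, \cite{He}). This was known for spheres \cite{AM}, for certain spherically resolved spaces such as $SU(k)$ and $Sp(k)$ \cite{BR}, and for simply connected finite $H$-spaces when $n=1$ and $p$ is odd \cite{Kj}. It fails for wedges of spheres \cite{BrH}. We understand that Brantner, Hahn, Heuts and Yuan have announced related results on loop spaces; nothing here depends on them.

Some restriction on $j$ in Theorem \ref{main} is necessary by \cite{BT2}. We do not determine the homotopy of the completion below dimension $n+3$, and we do not know whether the bound $n+3$ also holds in part (ii).

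The proofs rest on the fact that completion preserves finite products. Dror Farjoun and Smith \cite{DS} and Bousfield \cite{Bo97} showed that localizations preserve suitable fibrations up to products of Eilenberg--Mac\,Lane spaces. We prove a statement of this kind for all product-preserving functors, idempotent or not. The key step is Theorem \ref{loops}, whose filtration argument is in the spirit of Curtis's work on the lower central series \cite{Cu}. It lets us pass from spheres, where the theorem of Arone and Mahowald is available, to arbitrary finite $H$-spaces.

\section{\bf Product-preserving functors and fiber sequences}

We first recall the telescopic functors. By the periodicity theorem \cite{HS} we can choose finite complexes $V_1,\dots,V_{n+1}$, all double suspensions, and $v_i$-self maps $v_i:\Sigma^{d_i}V_i\to V_i$ for $1\le i\le n$, as follows. The space $V_1$ is a mod $p$ Moore space, $d_i>\dim V_i$, and $V_{i+1}$ is an iterated suspension of the cofiber of $v_i$. Then $V_{n+1}$ is $E$-acyclic. The index $i$ always satisfies $1\le i\le n$.

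Let $T(i)$ be the telescope of the dual of $v_i$, and let $\Phi_iA$ be the periodic spectrum with
\[
\Omega^\infty\Phi_iA=\colim_k\Map(\Sigma^{kd_i}V_i,A).
\]
The following facts are in Sections 3 and 4 of \cite{Ku}. The functor $\Phi_i$ preserves fiber sequences and filtered colimits, it is unchanged by passage to connected covers, and $\Phi_i\Omega^\infty Y\simeq T(i)\wedge Y$. The spectrum $\Phi_iA$ is $T(i)$-local. It also lies in the smash ideal of spectra $Z$ with $Z\simeq M_i^fZ$, and on this ideal smashing with $T(i)$ detects equivalences. We say that a map is a \emph{$\Phi$-equivalence} if every $\Phi_i$ carries it to an equivalence, and that a space is \emph{$\Phi$-trivial} if every $\Phi_i$ carries it to zero.

A \emph{GEM} is a space $\Omega^\infty M$ with $M$ an $H\Z$-module, for instance a simplicial abelian group. The map $v_i$ is zero in cohomology with any coefficients, for dimensional reasons. Hence for a GEM $Z$ and $t\ge0$,
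\begin{equation}\label{gem}
v_i^*:[\Sigma^tV_i,Z]\to[\Sigma^{t+d_i}V_i,Z]\quad\text{is zero.}
\end{equation}
In particular GEMs are $\Phi$-trivial.

A functor $R:\Spc\to\Spc$ is \emph{product-preserving} if it preserves finite products, including the empty one. It is \emph{finitary} if it preserves filtered colimits. We write $R^\omega$ for the finitary functor which agrees with $R$ on finite complexes. It is product-preserving if $R$ is.

Let $R$ be product-preserving, and let $\mathcal A\subset\Spc$ be a small full subcategory closed under finite products. By Lemma 5.5.8.14 of \cite{Lu} there is an equivalence of functors on $\mathcal A$
\begin{equation}\label{resolve}
R\simeq|R_\bullet|,
\end{equation}
where $R_\bullet$ is a simplicial object of $\mathrm{Ind}(\mathcal A^{op})$. Each $R_s$ is a filtered colimit of functors $\Map(a,-)$ with $a\in\mathcal A$. It is therefore defined on all of $\Spc$, and it preserves finite limits. In each argument we take $\mathcal A$ to contain the spaces to which $R$ is applied. If $R$ is finitary we instead take $\mathcal A$ to be the finite complexes. Then the $R_s$ are finitary, and (\ref{resolve}) holds on all of $\Spc$.

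\begin{theorem}\label{exact}
Let $R$ be product-preserving.
\begin{enumerate}
\item $R$ carries GEMs to GEMs (cf.\ \cite{Ba}).
\item The functor $U\mapsto\Phi_iR\Omega^2U$ carries fiber sequences of spaces to fiber sequences of spectra.
\end{enumerate}
\end{theorem}

\begin{proof}
If $Z$ is a GEM then $\Map(a,Z)$ is $\Omega^\infty$ of a connective $H\Z$-module, naturally in $a$. On connective spectra $\Omega^\infty$ commutes with filtered colimits and geometric realizations. This proves (i).

Given a fiber sequence $U'\to U\to U''$, apply $\Omega^2R_\bullet\simeq R_\bullet\Omega^2$ to get a simplicial fiber sequence of double loop spaces $W'_\bullet\to W_\bullet\to W''_\bullet$. Let $\overline W_s\subset W_s''$ be the union of the components hit by $W_s$, and let $B_s$ be the cokernel of $\pi_0W_s\to\pi_0W''_s$. Then
\[
W'_\bullet\to W_\bullet\to\overline W_\bullet
\qquad\text{and}\qquad
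\overline W_\bullet\to W''_\bullet\to B_\bullet
\]
are fiber sequences of simplicial loop spaces in which the second map is onto on components. Such sequences are preserved by realization (Theorem B.4 of \cite{BF}). Since $B_\bullet$ is a simplicial abelian group, $|\overline W_\bullet|\to|W''_\bullet|$ is a $\Phi$-equivalence, and (ii) follows.
\end{proof}

The commutativity of $B_s$ was essential in this proof. For an $H$-space we replace it by a growth estimate.

\begin{theorem}\label{loops}
Let $R$ be product-preserving and let $X$ be a connected $H$-space. Suppose that $X$ is a finite-dimensional complex or that $R$ is finitary. Then $R\Omega^kX\to\Omega^kRX$ is a $\Phi$-equivalence for all $k\ge1$.
\end{theorem}

\begin{proof}
Since $X$ is a retract of $\Omega\Sigma X$, the space $\Omega^lX$ is a retract of a double loop space for $l\ge1$. So $R\Omega^{l+1}X\to\Omega R\Omega^lX$ is a $\Phi$-equivalence, by Theorem \ref{exact}(ii) for a path fibration. We may therefore assume $k=1$.

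Let $Y_\bullet=R_\bullet X$, let $Y^0_s\subset Y_s$ be the component of the basepoint, and let $\Pi$ be the simplicial set $\pi_0Y_\bullet$. The shear maps of $X$ are equivalences, so $Y_\bullet$ has a unital multiplication whose translations are equivalences. Translation identifies the simplicial set of free homotopy classes $S^r\to Y_\bullet$ with $\pi_r(Y^0_\bullet)\times\Pi$, over $\Pi$. Thus $Y_\bullet$ satisfies the $\pi_*$-Kan condition, and we have a fiber sequence
\[
|Y^0_\bullet|\to RX\to|\Pi|
\]
(B.3.1 and B.4 of \cite{BF}). Also $\Omega|Y^0_\bullet|\simeq|\Omega Y_\bullet|\simeq R\Omega X$. It remains to prove that $|\Pi|$ is $\Phi$-trivial.

Fix $i$ and drop it from the notation. A map $\Sigma^tV\to|\Pi|$ is represented by a pointed simplicial map $\alpha:K\to\Pi$, where $K$ is a finite simplicial set equivalent to $\Sigma^tV$. We must show that $\alpha v^j$ is null for some $j$. There are a finite-dimensional complex $A$, a map $A\to X$, and a lift $\tilde\alpha:K\to\pi_0R_\bullet A$ of $\alpha$. Indeed, if $X$ is finite-dimensional we take $A=X$. If $R$ is finitary, $\Pi$ is the filtered colimit of the $\pi_0R_\bullet A$ over the finite subcomplexes $A\subset X$, and $\alpha$ lifts because $K$ is finite.

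For a finite pointed set $J$ put
\[
A^J=\Map(J,A),\qquad \Lambda(J)=[A^J,X].
\]
Then $\Lambda$ is a covariant functor of $J$, and applying it degreewise gives a simplicial set $\Lambda(K)$. The maps $A^J\to A\to X$ given by the projections define $\iota:K\to\Lambda(K)$. In degree $s$ the lift $\tilde\alpha$ is an element $\tilde\alpha_s$ of $\pi_0R_s(A^{K_s})$. The formula $f\mapsto f_*\tilde\alpha_s$ defines a pointed simplicial map $\Lambda(K)\to\Pi$ whose composite with $\iota$ is $\alpha$. So it suffices to show that $\iota v^j$ is null for some $j$.

The set $\Lambda(J)$ is an algebraic loop, that is, it has a unital multiplication with unique left and right division. For $j\ge0$ let $m=2^j-1$, and let $\Lambda_j(J)$ be the kernel of $[A^J,X]\to[A^J,\tau_mX]$. This consists of the maps which lift to $X\langle m\rangle$, and $\Lambda_0=\Lambda$. Let $B_j(J)$ be the image of $\Lambda_j(J)$ in $[A^J,\tau_{2m+1}X]$. The kernel of $\Lambda_j(J)\to B_j(J)$ is $\Lambda_{j+1}(J)$.

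We claim that $B_j(J)$ is an abelian group. Consider the $H$-space $Z=\tau_{2m+1}(X\langle m\rangle)$. The pair $(Z^3,Z\vee Z\vee Z)$ is $(2m+1)$-connected, so a map $Z^3\to Z$ is determined up to homotopy by its restriction to the wedge. Hence $Z$ is homotopy associative and commutative. The claim follows, since $B_j(J)$ is a subloop of the image of $[A^J,Z]$.

A surjective homomorphism of simplicial loops is a Kan fibration \cite{JP}. So we have fiber sequences
\[
\Lambda_{j+1}(K)\to\Lambda_j(K)\to B_j(K)
\]
whose bases are simplicial abelian groups. By (\ref{gem}) and induction on $j$, the map $\iota v^j:\Sigma^{jd}K\to\Lambda(K)$ lifts to $\Lambda_j(K)$.

Let $q=\dim K$. There is a constant $a$ such that $K_s$ has at most $a(s+1)^q$ elements for every $s$. Since $X\langle m\rangle$ is $m$-connected, $\Lambda_j(K_s)$ is trivial whenever
\[
a(s+1)^q\dim A\le2^j-1 .
\]
For large $j$ this holds for all $s\le q+jd$. Then $\Lambda_j(K)$ is $(q+jd)$-connected, while $\Sigma^{jd}K$ has dimension $q+jd$. So $\iota v^j$ is null.
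\end{proof}

A finitary product-preserving functor is now determined, in the periodic homotopy of $H$-spaces, by its value on $QS^0=\Omega^\infty\Sigma^\infty S^0$.

\begin{theorem}\label{formula}
Let $R$ be finitary and product-preserving, and let $X$ be a connected $H$-space or a double loop space. There is an equivalence, natural in $R$,
\[
T(i)\wedge\Phi_iRX\simeq\Phi_iR(QS^0)\wedge\Phi_iX .
\]
In particular, if $R(QS^0)$ is $\Phi$-trivial then so is $RX$.
\end{theorem}

\begin{proof}
By Theorem \ref{loops} we may assume $X=\Omega^2U$. For a finite complex $B$ consider the natural map $R\Map(B,X)\to\Map(B,RX)$. It is an equivalence for $B=S^0$. After applying $\Phi_i$, both sides carry cofiber sequences in $B$ to fiber sequences, by Theorem \ref{exact}(ii). So it is always a $\Phi$-equivalence. Taking the colimit over $B=\Sigma^{kd_i}V_i$ gives a $\Phi$-equivalence $R\Omega^\infty\Phi_iX\to\Omega^\infty\Phi_iRX$. Hence
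\[
\Phi_iR\Omega^\infty\Phi_iX\simeq T(i)\wedge\Phi_iRX.
\]
The functor $Y\mapsto\Phi_iR\Omega^\infty Y$ on spectra is exact by Theorem \ref{exact}(ii), and it preserves filtered colimits. So it is given by smashing with $\Phi_iR(QS^0)$. Now take $Y=\Phi_iX$.
\end{proof}

\begin{lemma}\label{stabilize}
If $R$ is finitary and product-preserving, then
\[
R(QS^0)=\colim_mR(\Omega^mS^m)\to\colim_m\Omega^mR(S^m)
\]
is injective on $\pi_*\Phi_i$.
\end{lemma}

\begin{proof}
An element of the kernel comes from a class $x\in\pi_*\Phi_iR(\Omega^mS^m)$, and for large $m$ we may assume that $x$ maps to zero in $\Omega^mR(S^m)$. Then $x$ maps to zero under
\[
R(\Omega^mS^m)\to R(QS^0)=R(\Omega^mQS^m)\to\Omega^mR(QS^m).
\]
The last map is a $\Phi$-equivalence by Theorem \ref{exact}(ii).
\end{proof}

\section{\bf The completion of infinite loop spaces and finite $H$-spaces}

We will use two known theorems. For the second, recall from \cite{Go} that the Goodwillie tower of the identity has $P_0=*$ and fiber sequences
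\begin{equation}\label{tower}
P_k\to P_{k-1}\to\Omega^\infty\Sigma D_k ,
\end{equation}
where $D_kA=(\partial_k\wedge A^{\wedge k})_{h\Sigma_k}$ for a spectrum $\partial_k$, and $D_1=\Sigma^\infty$.

\begin{theorem}[Hopkins--Ravenel, Chapter 8 of \cite{Ra}]\label{HR}
The functor $L_n$ is smashing, and every $E$-local spectrum lies in the thick subcategory generated by the $E$-modules.
\end{theorem}

\begin{theorem}[Arone--Mahowald \cite{AM}]\label{AM}
Let $m$ be odd. Then $D_kS^m$ is rationally trivial for $k>1$ and $E$-acyclic for $k>p^n$, and $S^m\to P_kS^m$ is a $\Phi$-equivalence for $k\ge p^n$.
\end{theorem}

We also need the following statement, whose proof occupies Section \ref{local-tower}.

\begin{theorem}\label{invariance}
Let $R$ be a product-preserving functor which carries $E_*$-isomorphisms to equivalences. Suppose $U\to U'$ is a map of spaces such that each $\Phi_iU\to\Phi_iU'$ is an $E_*$-isomorphism. Then $R\Omega^2U\to R\Omega^2U'$ is a $\Phi$-equivalence.
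\end{theorem}

Our plan is to encode the tower $\{F_sA\}$ in a single product-preserving functor. Call an augmented cosimplicial space $A\to Z^\bullet$ a \emph{resolution} if each $Z^s$ is $\Omega^\infty$ of an object of $\M$, and the augmented cochain complex $\lambda(E\{A\})\to\lambda(E\{Z^\bullet\})$ is acyclic for every functor $\lambda$ from $\Ho\M$ to abelian groups. The triple resolution is an example, because $E\{\Gamma^{\bullet+1}A\}$ has extra codegeneracies. The next lemma is a form of results of Bousfield (see Theorem 6.2 of \cite{Bo03}).

\begin{lemma}\label{comparison}
Let $t\ge2$.
\begin{enumerate}
\item For a resolution $A\to Z^\bullet$ there is an isomorphism $\pi^s\pi_tZ^\bullet\cong E_2^{s,t}(A)$. It is natural for maps which commute up to homotopy with the augmentations and cofaces.
\item The functor $E_2^{s,t}$ preserves finite products.
\end{enumerate}
\end{lemma}

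\begin{proof}
Consider the double complex $\pi_t\Gamma^{a+1}Z^b$. For fixed $a$ it resolves $\pi_t\Gamma^{a+1}A$, by the definition with $\lambda=\pi_t\Gamma^a\Omega^\infty$. For fixed $b$ it resolves $\pi_tZ^b$, since $Z^b$ is a $\Gamma$-algebra. This gives (i).

For fixed $Z'$, the module $E\{Z\times Z'\}$ is naturally the sum of $E\{Z\wedge Z'_+\}$ and $E\{Z'\}$, so it is a functor of $E\{Z\}$. The same holds in the other variable. By the Eilenberg--Zilber theorem, $\Gamma^{\bullet+1}A\times\Gamma^{\bullet+1}B$ is then a resolution of $A\times B$. Apply (i) to the projection from $\Gamma^{\bullet+1}(A\times B)$.
\end{proof}

For a pointed cosimplicial space $Z^\bullet$, let $I_s^j$ be the image of $\pi_j\Tot_{s+1}Z^\bullet$ in $\pi_j\Tot_sZ^\bullet$, with $I^j_s=0$ for $s<0$. For $j\ge2$ there are exact sequences (Chapters IX and X of \cite{BK})
\begin{equation}\label{derived}
I^{j+1}_{s-2}\to\pi^s\pi_{s+j}Z^\bullet\to I^j_s\to I^j_{s-1}\to\pi^{s+1}\pi_{s+j}Z^\bullet .
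\end{equation}
Write $\bigoplus$ for the weak product of pointed spaces, that is, the colimit of the finite subproducts. Put
\[
\Theta(Z^\bullet)=\lim_s\bigoplus_{k,l,m\ge0}\Omega^{k+2}\Tot_{s+m}Z^\bullet,
\qquad
C(A)=\lim_s\bigoplus_{k,l,m\ge0}\Omega^{k+2}F_{s+m}A .
\]
The index $l$ repeats each factor infinitely often, which will detect pro-triviality. The indices $k$ and $m$ will give bounds independent of the dimension and of the filtration.

\begin{lemma}\label{C}
The functor $C$ is product-preserving and carries $E_*$-isomorphisms to equivalences. Also $C(\Omega^\infty M)\simeq *$ for $M\in\M$, and $\Map(V_{n+1},C(A))\simeq*$ for all $A$.
\end{lemma}

\begin{proof}
Suppose a map of cosimplicial spaces is an isomorphism on $\pi^s\pi_t$ for all $s\ge0$ and $t\ge2$. By (\ref{derived}) and induction on $s$, it is an isomorphism on $I^j_s$ for all $j\ge2$. Replacing a tower of groups by the tower of images of its structure maps does not change $\lim$ or $\lim^1$. So the Milnor sequence shows that $\Theta$ carries the map to an equivalence.

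Now $\Theta$ and $L$ preserve finite products, and $C(A)$ is the fiber of $\Theta(LA)\to\Theta(\Gamma^{\bullet+1}A)$, where $LA$ is regarded as constant. So $C$ is product-preserving by Lemma \ref{comparison}(ii). If $A=\Omega^\infty M$, then $LA=A$ and $A\to\Gamma^{\bullet+1}A$ has extra codegeneracies, so $C(A)\simeq*$. Both $L$ and $\Gamma$ invert $E_*$-isomorphisms. Finally each $F_sA$ is local, and $\Map(V_{n+1},-)$ commutes with limits and weak products.
\end{proof}

\begin{theorem}\label{Ctrivial}
If $X$ is an infinite loop space, a finite $H$-space, or an iterated loop space of a finite $H$-space, then $C(X)$ is $\Phi$-trivial.
\end{theorem}

\begin{proof}
By Theorem \ref{exact}(ii), the spectra $Y$ for which $C(\Omega^\infty Y)$ is $\Phi$-trivial form a thick subcategory. It contains $\M$ by Lemma \ref{C}. If $Y$ is $E/p$-acyclic then each $\Phi_i\Omega^\infty Y=T(i)\wedge Y$ is $E$-acyclic, so the subcategory contains $Y$ by Theorem \ref{invariance}. The fiber of a $p$-completion map is $E/p$-acyclic, so in both cases it contains all $E$-modules. By Theorem \ref{HR} it contains all $E$-local spectra, and hence all spectra. This settles infinite loop spaces.

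Let $m$ be odd. By (\ref{tower}) and Theorem \ref{exact}(ii), $C(\Omega^2P_{p^n}S^m)$ is $\Phi$-trivial. So is $C(\Omega^2S^m)$, by Theorems \ref{AM} and \ref{invariance}. The fibrations
\begin{equation}\label{SU}
SU(k-1)\to SU(k)\to S^{2k-1}
\end{equation}
then show that $C(\Omega^2SU(k))$ is $\Phi$-trivial for all $k$. By Theorem \ref{loops}, $C(SU(k))$ is $\Phi$-trivial.

We now pass to the finitary functor $C^\omega$ and reverse these steps. It agrees with $C$ on $SU(k)$, so $C^\omega(\Omega^2SU(k))$ is $\Phi$-trivial by Theorem \ref{loops}. By (\ref{SU}) and Theorem \ref{exact}(ii), $C^\omega(\Omega^mS^m)$ is $\Phi$-trivial for all odd $m\ge3$. In the colimit, $C^\omega(QS^0)$ is $\Phi$-trivial. Theorem \ref{formula} shows that $C^\omega(X)$ is $\Phi$-trivial for every connected $H$-space $X$. If $X$ is a finite $H$-space then $C^\omega(X)\simeq C(X)$ by Lemma \ref{compact}. The case of $\Omega^kX$ follows from Theorem \ref{loops}.
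\end{proof}

\begin{proof}[Proof of Theorems \ref{convergence}(i) and \ref{main}(i)]
By Theorem \ref{Ctrivial} and Lemmas \ref{C} and \ref{detect}(i), $\pi_j(C(X);\Z/p)=0$ for large $j$. Fix a large $j$ and put
\[
A_s=\bigoplus_{k,m\ge0}\pi_{j+k+2}(F_{s+m}X;\Z/p).
\]
The Milnor sequences show that $\lim$ and $\lim^1$ vanish on the tower $\bigoplus_lA_s$. By Lemma \ref{towers}, $A_N\to A_0$ is zero for some $N$. This is Theorem \ref{convergence}(i).

In the $p$-adic case the fiber $F=\lim_sF_sX$ of $X_{K(n)}\to\hat X_{\hat E}$ is $E/p$-local, and we have just shown that its mod $p$ homotopy vanishes in large dimensions. By Lemma \ref{detect}(ii), $\pi_jF=0$ for $j\ge n+2$.
\end{proof}

\section{\bf The $E$-local Goodwillie tower}\label{local-tower}

Theorem \ref{invariance} requires a way to deduce that a space is acyclic from information about the spectra $\Phi_i$. Bousfield \cite{Bo01} obtained results of this kind for infinite loop spaces under additional hypotheses. See \cite{BHS} for the telescopic setting. We use an auxiliary product-preserving functor.

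\subsection{The functor $G$}

In this subsection functors on $\Spc$ are finitary and preserve the point. Call a natural transformation $F\to F'$ a \emph{$k$-equivalence} if it induces $E_*$-isomorphisms on the Goodwillie derivatives $\partial_j$ for $j\le k$. The chain rule (\cite{AC}, \cite{BB}) expresses $\partial_*(FH)$ as the relative composition product $\partial_*F\circ_{\partial_*\mathrm{Id}}\partial_*H$. In arity $j$ this is a colimit of smash products of derivatives of order at most $j$. So $k$-equivalences are preserved by composition with a functor on either side.

Let $\N_k$ be the smallest class of functors which is closed under finite limits and contains $\Omega^\infty D$ for every $k$-excisive functor $D$ with values in $E$-local spectra. If $F\to F'$ is a $k$-equivalence, then
\begin{equation}\label{universal}
\Nat(F',H)\xrightarrow{\ \simeq\ }\Nat(F,H)\qquad\text{for all }H\in\N_k .
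\end{equation}
To see this we may take $H=\Omega^\infty D$. Then $\Nat(F,H)$ depends only on the objectwise $E$-localization of the $k$-excisive approximation of $\Sigma^\infty F$. Since $\Sigma^\infty F\to\Sigma^\infty F'$ is a $k$-equivalence, it induces an objectwise $E_*$-isomorphism on these approximations.

We construct a tower of functors $G_k\in\N_k$, together with maps $P_k\to G_k$ which are $l$-equivalences for every $l$. Put $G_0=*$. Given $G_{k-1}$, the composite
\[
P_{k-1}\to\Omega^\infty\Sigma D_k\to\Omega^\infty\Sigma L_nD_k
\]
extends over $G_{k-1}$ by (\ref{universal}). Define $G_k$ by the fiber sequence
\begin{equation}\label{Gtower}
G_k\to G_{k-1}\to\Omega^\infty\Sigma L_nD_k .
\end{equation}
It receives a map from (\ref{tower}). Since $L_n$ is smashing and derivatives preserve fiber sequences, $P_k\to G_k$ has the required property. Thus $\mathrm{Id}\to G_k$ is a $k$-equivalence, and $G_1=\Omega^\infty L_n\Sigma^\infty$.

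Let $G$ be the finitary functor which is given by $\lim_kG_k$ on finite complexes. There are maps $\mathrm{Id}\to G\to G_1$. The values of $G$ on finite complexes are $E$-local, so $\Map(V_{n+1},GA)\simeq*$ for every $A$.

\begin{lemma}\label{Gproducts}
The map $\{G_k(A\times B)\}\to\{G_kA\times G_kB\}$ is an equivalence of pro-spaces. Hence $G$ is product-preserving. The corresponding map for the tower $\{P_k\}$ is also an equivalence of pro-spaces.
\end{lemma}

\begin{proof}
The map for $(A,B)$ is a retract of the map for $(A\vee B,A\vee B)$. So let $\Delta A=A\times A$ and consider
\[
\Delta\to G_k\Delta\to\Delta G_k .
\]
The first map and the composite are $k$-equivalences, and $\Delta G_k\in\N_k$. Also $G_k\Delta\in\N_{2k}$. Indeed $\Sigma^\infty(A\times A)^{\wedge j}$ is a finite sum of functors $\Sigma^\infty A^{\wedge l}$ with $l\le2j$, so $L_nD_j\Delta$ is $2j$-excisive. By (\ref{universal}), the towers $\{G_k\Delta\}$ and $\{\Delta G_k\}$ both pro-corepresent $H\mapsto\Nat(\Delta,H)$ on $\bigcup_k\N_k$. So the map between them is an equivalence of pro-objects. For $\{P_k\}$, repeat the argument with the sphere spectrum in place of $E$.
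\end{proof}

For a spectrum $Y$ let $\epsilon_Y$ be the composite
\[
G\Omega^\infty Y\to\Omega^\infty L_n\Sigma^\infty\Omega^\infty Y\to\Omega^\infty L_nY .
\]

\begin{lemma}\label{GQ}
The map $\epsilon_{S^0}$ induces $\Phi_iG(QS^0)\simeq T(i)\wedge L_nS^0$.
\end{lemma}

\begin{proof}
By Theorem \ref{AM} and (\ref{Gtower}), $GS^m=G_{p^n}S^m$ for odd $m$. The linear approximation of $G_{p^n}$ is $G_1$, so
\[
\colim_m\Omega^mGS^m\to\colim_m\Omega^mG_1S^m=\Omega^\infty L_nS^0
\]
is an equivalence. Its composite with the map of Lemma \ref{stabilize} is $\epsilon_{S^0}$, which is therefore injective on $\pi_*\Phi_i$.

Every class in $\pi_*\Phi_i\Omega^\infty L_nS^0$ comes from some $\Omega^mGS^m$. The map $GS^m\to G_1S^m$ factors through $\epsilon_{S^m}$, so the class is in the image of $\Omega^m\epsilon_{S^m}$. But $\epsilon_{S^0}$ is the composite of $\Omega^m\epsilon_{S^m}$ with $G(QS^0)\to\Omega^mG(QS^m)$, which is a $\Phi$-equivalence by Theorem \ref{exact}(ii). So $\epsilon_{S^0}$ is also surjective.
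\end{proof}

\subsection{Proof of Theorem \ref{invariance}}

\begin{proof}
By Theorem \ref{exact}(ii) we may pass to the fiber. So we assume that each $\Phi_iU$ is $E$-acyclic, and show that $R\Omega^2U$ is $\Phi$-trivial. Let $c$ be the constant of Lemma \ref{detect} and put $W=\Omega^2(U\langle c+2\rangle)$. Applying Theorem \ref{exact} to the fibrations $U\langle k\rangle\to U\langle k-1\rangle\to K(\pi_kU,k)$ for $2\le k\le c+2$, we see that it is enough to treat $RW$.

Theorem \ref{formula} and Lemma \ref{GQ} give
\[
T(i)\wedge\Phi_iGW\simeq T(i)\wedge L_nS^0\wedge\Phi_iW\simeq*.
\]
So $GW$ is $\Phi$-trivial. By Lemma \ref{detect}(i), $(GW)\langle c\rangle$ has uniquely $p$-divisible homotopy groups, and so it is $E/p$-acyclic. Since $W$ is $c$-connected, the unit $W\to GW\to G_1W$ factors through $(GW)\langle c\rangle$. Taking adjoints, the localization map $\Sigma^\infty W\to L_n\Sigma^\infty W$ factors through an $E/p$-acyclic spectrum. Hence $W$ is $E/p$-acyclic.

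It follows that the rationalization $W\to W_\Q$ is an $E_*$-isomorphism, so $RW\simeq R(W_\Q)$. A connected rational $H$-space is a GEM, so $R(W_\Q)$ is $\Phi$-trivial by Theorem \ref{exact}(i).
\end{proof}

\section{\bf The $p$-local completion}

In this section we are in the $p$-local case, and $X$ is a finite $H$-space. To pass from mod $p$ homotopy to integral homotopy we need two bounds on torsion. We replace $X$ by its $p$-localization. This is a telescope of power maps, so it is still finite-dimensional. Write $[r]$ for the $r$th power map of an $H$-space, with a fixed bracketing. A product-preserving functor to abelian groups carries $[r]$ to multiplication by $r$.

By Hopf's theorem there are finitely many maps $g_a:S^{m_a}_{(p)}\to X$, with $m_a$ odd, whose product
\[
g:S=\prod_aS^{m_a}_{(p)}\to X
\]
is a rational equivalence. Some iterate $[p]^b$ lifts through $g$. Indeed, the Moore--Postnikov tower of $g$ refines to a tower of principal fibrations with fibers $K(\Z/p,k)$, finitely many for each $k\ge0$. Only finitely many of the obstruction groups $H^{k+1}(X;\Z/p)$ are nonzero. The map $[p]^*$ is zero on indecomposables, hence nilpotent on $\tilde H^*(X;\Z/p)$. So each obstruction in turn is killed by precomposing with an iterate of $[p]$.

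\begin{lemma}\label{E2bounded}
If $t>\max_a m_a$, then $E_2^{s,t}(X)$ is killed by a power of $p$.
\end{lemma}

\begin{proof}
Put $u=p+1$. The stable Adams operation $\psi=\psi^{u^2}:E\to E$ preserves the unit and acts on $\pi_tE$ by $u^t$. Let $m=m_a$, and let $f:S^m\to S^m$ have degree $u^m$. Define self maps $\sigma_s$ of $\Gamma^{s+1}S^m$ by
\[
\sigma_{-1}=f,\qquad\sigma_s=\Omega^\infty(\psi\wedge\sigma_{s-1}).
\]
These commute with the cofaces up to homotopy. By Lemma \ref{comparison}(i), $\sigma$ and $f$ induce the same map on $E_2^{s,t}(S^m)$.

The spaces in the $\Omega$-spectrum for $E$ have free $\Z_{(p)}$-homology (\cite{HH}, see also \cite{BH}). If $Z$ has free $\Z_{(p)}$-homology then $E\wedge Z$ is a free $E$-module, so $\Gamma Z$ is a weak product of these spaces and again has free homology. Thus $\pi_t\Gamma^{s+1}S^m=\tilde E_t\Gamma^sS^m$ is torsion free.

Suppose that $\sigma_{s-1}$ acts on $H_t(\Gamma^sS^m;\Q)$ by $u^t$ for all $t$, as it does when $s=0$. Then $\sigma_s$ acts by $u^t$ on $\pi_t\Gamma^{s+1}S^m$, since this can be checked rationally. It is an infinite loop map which is the identity on $\pi_0$, so it acts by $u^t$ on $H_t(\Gamma^{s+1}S^m;\Q)$. By induction this holds for all $s$, and so $f_*=u^t$ on $E_2^{s,t}(S^m)$.

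Now $g_af\simeq[u^m]g_a$, so the image of $g_{a*}$ in $E_2^{s,t}(X)$ is killed by $u^t-u^{m_a}$. By Lemma \ref{comparison}(ii) these images span the image of $g_*$, which contains $p^bE_2^{s,t}(X)$. So the $p$-local group $E_2^{s,t}(X)$ is killed by the nonzero integer $p^b\prod_a(u^t-u^{m_a})$.
\end{proof}

\begin{lemma}\label{Lbounded}
For all large $j$ the group $\pi_jX_E$ is killed by a power of $p$.
\end{lemma}

\begin{proof}
By the exponent theorems for odd spheres in their geometric form, there are $k$ and $e$ such that $[p^e]$ is null on $\Omega^kS$ (see \cite{Co} for $p=2$ and \cite{Ne} for $p$ odd). Hence $[p^{e+b}]$ is null on $\Omega^kX$, and $p^{e+b}$ kills $\pi_jL\Omega^kX$.

The fiber $F$ of $L\Omega^kX\to\Omega^kLX$ is local, and it is $\Phi$-trivial by Theorem \ref{loops}. By Lemma \ref{detect}(i), $\pi_jF$ is uniquely $p$-divisible for large $j$. On the other hand $LX$ is a connected $p$-local $H$-space rationally equivalent to $X$, so its homotopy is $p$-torsion in large dimensions. Then $\pi_jF$ is also $p$-torsion for large $j$, and therefore zero.
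\end{proof}

\begin{proof}[Proof of Theorems \ref{convergence}(ii) and \ref{main}(ii)]
Let $j$ be large and fix $s$. By Lemma \ref{E2bounded} and (\ref{derived}), the group $I_s^{j+1}$ for $\Gamma^{\bullet+1}X$ is killed by a power of $p$. Combine this with Lemma \ref{Lbounded} and the exact sequence
\[
\pi_{j+1}\Tot_{s+1}\Gamma^{\bullet+1}X\to\pi_jF_{s+1}X\to\pi_jX_E .
\]
We find that the image of $\pi_jF_{s+1}X\to\pi_jF_sX$ is killed by some $p^r$.

The group $\pi_j/p$ embeds naturally in $\pi_j(-;\Z/p)$. So by Theorem \ref{convergence}(i), the image of $\pi_jF_{s+1+rN}X$ lies in $p^r\pi_jF_{s+1}X$. It therefore maps to zero in $\pi_jF_sX$, and the tower is pro-trivial. By the Milnor sequence, the fiber of $X_E\to\hat X_E$ has no homotopy in large dimensions.
\end{proof}

\section{\bf Conclusion}\label{conclusion}

We can now describe what the spectral sequence converges to. For a spectrum $Y$, apply Theorem \ref{invariance} with $R=L$ in the $p$-adic case. It shows that $(\Omega^\infty Y)_{K(n)}\to\Omega^\infty(L_nY)^\wedge_p$ is a $\Phi$-equivalence. Lemma \ref{detect} and Theorem \ref{main} then give
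\[
\pi_j\big(\widehat{\Omega^\infty Y}_{\hat E}\big)\cong\pi_j(L_nY)^\wedge_p\qquad\text{for }j\ge n+3 .
\]
In this range, this extends Theorem 3.1 of \cite{BT2} to all spectra and all heights. For finite $H$-spaces we have the following.

\begin{theorem}\label{model}
Let $X$ be a finite $H$-space. Then $X_E\to GX$ is a $\Phi$-equivalence, and
\[
\Phi_i\hat X_E\simeq L_n\Phi_iX\qquad\text{for }1\le i\le n.
\]
If $p$ and $m\ge3$ are odd, then $S^m_E\to G_{p^n}S^m$ induces an isomorphism in $\pi_j$ for $j\ge n+2$.
\end{theorem}

\begin{proof}
The space $GX$ is $E$-local by Lemma \ref{compact}. By Theorem \ref{formula} and Lemma \ref{GQ}, the map $\Phi_iX\to\Phi_iGX$ becomes an $E$-localization after smashing with $T(i)$. So the maps $\Phi_iGX\to L_n\Phi_iGX\leftarrow L_n\Phi_iX$ become equivalences after smashing with $T(i)$, and are therefore equivalences. By Theorem \ref{invariance} with $R=L$, the map $(\Omega^2X)_E\to\Omega^2GX$ is a $\Phi$-equivalence. By Theorem \ref{loops}, so is $X_E\to GX$. The formula for $\Phi_i\hat X_E$ follows from Theorem \ref{main}(ii).

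Let $F$ be the fiber of $S^m_E\to GS^m=G_{p^n}S^m$. By Theorem \ref{AM}, $\pi_jF$ is $p$-torsion for $j\ge2$. By Lemma \ref{detect}(i) it vanishes for large $j$. For a torsion group $\pi$ and $j\ge n+1$, the space $K(\pi,j)$ is $E$-acyclic (\cite{RW}, \cite{JW}). So $F\langle n\rangle$ is $E$-acyclic, and its map to the local space $F$ is null. Hence $\pi_jF=0$ for $j\ge n+1$.
\end{proof}

By \cite{AM}, the only layers of $G_{p^n}S^m$ which can be nontrivial are the $\Omega^\infty L_nD_{p^k}S^m$ with $0\le k\le n$. This is the analogue at height $n$ of the two-stage description in \cite{MT}.

\begin{proof}[Proof of Theorem \ref{phigood}]
Let $Z(A)$ be the fiber of $\Psi A\to\lim_k\Psi P_kA$, and put $R=\Omega^\infty Z$. By Lemma \ref{Gproducts}, $R$ is product-preserving. By Theorem \ref{AM} it is contractible on odd spheres, so $R^\omega(QS^0)$ is $\Phi$-trivial by Lemma \ref{stabilize}. Theorem \ref{formula} and Lemma \ref{compact} give
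\[
T(n)\wedge Z(X)\simeq\Phi_nRX\simeq\Phi_nR^\omega X\simeq*.
\]
Since $Z(X)$ is $T(n)$-local, it is contractible.
\end{proof}

\section{\bf Appendix}

\begin{lemma}\label{detect}\leavevmode
\begin{enumerate}
\item There is a constant $c\ge1$ with the following property. If $F$ is $\Phi$-trivial and $\Map(V_{n+1},F)\simeq*$, then $\pi_jF$ is uniquely $p$-divisible for $j>c$.
\item If $F$ is $E/p$-local and $\pi_jF$ is uniquely $p$-divisible for large $j$, then $\pi_jF=0$ for $j\ge n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[\Sigma^tV_{i+1},F]=0$ for $t\ge t_{i+1}$. The cofiber sequence of $v_i$ shows that $v_i^*$ is injective on $[\Sigma^tV_i,F]$ for $t\ge t_i$, where $t_i$ depends only on $t_{i+1}$ and on our choice of complexes. These groups then embed in $\pi_*\Phi_iF=0$. Descending from $t_{n+1}=0$ to the Moore space $V_1$ proves (i).

In (ii), $F\langle k\rangle$ is mod $p$ acyclic for large $k$. For $j\ge n+2$ and any abelian group $\pi$, the space $K(\pi,j)$ is $E/p$-acyclic (\cite{RW}, and \cite{JW} for $p=2$). Hence $F\langle n+1\rangle$ is $E/p$-acyclic, and so $F\langle n+1\rangle\to F$ is null.
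\end{proof}

\begin{lemma}\label{compact}
Suppose $R:\Spc\to\Spc$ inverts $\Z_{(p)}$-homology isomorphisms between simply connected spaces. Then $R^\omega X\simeq RX$ for every finite $H$-space $X$.
\end{lemma}

\begin{proof}
Only the second case of Definition \ref{finite} needs proof. The space $R^\omega X$ is the colimit of $RB$ over the filtered category of finite complexes $B$ mapping to $X$. It suffices to show that each $B\to X$ factors through a $\Z_{(p)}$-homology isomorphism from a simply connected finite complex, for then these are cofinal.

Attach cells to $B$ to make it simply connected. By the relative Hurewicz theorem, localized at $p$, we can attach finitely many further cells of dimension less than $k$ so that $H_j(X,B;\Z_{(p)})=0$ for $j<k$. For large $k$ the relative homology is then concentrated in dimension $k$, where it is the free module $H_{k-1}(B;\Z_{(p)})$. Attach $k$-cells corresponding to a basis.
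\end{proof}

The last lemma is a variant of a theorem of Emmanouil \cite{Em}.

\begin{lemma}\label{towers}
Let $\{A_s\}_{s\ge0}$ be a tower of abelian groups. If $\lim$ and $\lim^1$ vanish on the tower $\{\bigoplus_{l\ge0}A_s\}$, then $A_N\to A_0$ is zero for some $N$.
\end{lemma}

\begin{proof}
If not, choose $a_s\in A_s$ with nonzero image in $A_0$, for every $s$. Write $f$ for the structure maps. Since $\lim^1$ vanishes, there are elements $x_s=(x_s^l)_l\in\bigoplus_lA_s$ such that $x^l_s-fx^l_{s+1}$ equals $a_s$ for $l=s$ and is zero otherwise. For fixed $l$, the $x^l_s$ with $s>l$ define an element of $\lim A_s=0$. So $x_l^l=a_l$, and $x^l_0=f^la_l\ne0$. This holds for every $l$, which is impossible for an element $x_0$ of the direct sum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. 12 (2008).

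\bibitem{AC} G. Arone and M. Ching, \emph{Operads and chain rules for the calculus of functors}, Ast\'erisque 338 (2011).

\bibitem{AM} G. Arone and M. Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. 135 (1999).

\bibitem{Ba} B. Badzioch, \emph{Recognition principle for generalized Eilenberg--Mac Lane spaces}, Progr. Math. 196 (2001).

\bibitem{BHS} S. Barkan, G. Heuts and Y. Shi, \emph{On periodic homotopy and homology equivalences of spaces}, arXiv:2604.10867.

\bibitem{BR} M. Behrens and C. Rezk, \emph{Spectral algebra models of unstable $v_n$-periodic homotopy theory}, in Bousfield classes and Ohkawa's theorem, Springer, 2020.

\bibitem{BD} M. Bendersky and D. M. Davis, \emph{$v_1$-periodic homotopy groups of $SO(n)$}, Mem. Amer. Math. Soc. 172 (2004).

\bibitem{BH} M. Bendersky and J. R. Hunton, \emph{On the coalgebraic ring and Bousfield--Kan spectral sequence for a Landweber exact spectrum}, Proc. Edinb. Math. Soc. 47 (2004).

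\bibitem{BT} M. Bendersky and R. Thompson, \emph{The Bousfield--Kan spectral sequence for periodic homology theories}, Amer. J. Math. 122 (2000).

\bibitem{BT2} M. Bendersky and R. Thompson, \emph{$K$-bad spheres}, arXiv:2601.02620.

\bibitem{BB} M. Blans and T. Blom, \emph{On the chain rule in Goodwillie calculus}, arXiv preprint, 2024.

\bibitem{Bo97} A. K. Bousfield, \emph{Homotopical localizations of spaces}, Amer. J. Math. 119 (1997).

\bibitem{BoK} A. K. Bousfield, \emph{On $K(n)$-equivalences of spaces}, Contemp. Math. 239 (1999).

\bibitem{BoH} A. K. Bousfield, \emph{The $K$-theory localizations and $v_1$-periodic homotopy groups of $H$-spaces}, Topology 38 (1999).

\bibitem{Bo01} A. K. Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Bo03} A. K. Bousfield, \emph{Cosimplicial resolutions and homotopy spectral sequences in model categories}, Geom. Topol. 7 (2003).

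\bibitem{BF} A. K. Bousfield and E. M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BrH} L. Brantner and G. Heuts, \emph{The $v_n$-periodic Goodwillie tower on wedges and cofibres}, arXiv:1612.02694.

\bibitem{Co} F. R. Cohen, \emph{A course in some aspects of classical homotopy theory}, Lecture Notes in Math. 1286, Springer, 1987.

\bibitem{Cu} E. B. Curtis, \emph{Some relations between homotopy and homology}, Ann. of Math. 82 (1965).

\bibitem{DS} E. Dror Farjoun and J. H. Smith, \emph{Homotopy localization nearly preserves fibrations}, Topology 34 (1995).

\bibitem{Em} I. Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\lim^1$}, Topology 35 (1996).

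\bibitem{Go} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem{He} G. Heuts, \emph{Lie algebras and $v_n$-periodic spaces}, Ann. of Math. 193 (2021).

\bibitem{HH} M. J. Hopkins and J. R. Hunton, \emph{On the structure of spaces representing a Landweber exact cohomology theory}, Topology 34 (1995).

\bibitem{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem{JP} M. Jibladze and T. Pirashvili, \emph{On Kan fibrations for Maltsev algebras}, Georgian Math. J. 9 (2002).

\bibitem{JW} D. C. Johnson and W. S. Wilson, \emph{The Brown--Peterson homology of elementary $p$-groups}, Amer. J. Math. 107 (1985), Appendix.

\bibitem{Kj} J. J. Kjaer, \emph{Unstable $\nu_1$-periodic homotopy of simply connected, finite $H$-spaces, using Goodwillie calculus}, arXiv:1905.05269.

\bibitem{Ku} N. J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy Appl. 10 (2008).

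\bibitem{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton, 2009.

\bibitem{MT} M. Mahowald and R. Thompson, \emph{The $K$-theory localization of an unstable sphere}, Topology 31 (1992).

\bibitem{Ne} J. Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge Univ. Press, 2010.

\bibitem{Ra} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies 128, Princeton, 1992.

\bibitem{RW} D. C. Ravenel and W. S. Wilson, \emph{The Morava $K$-theories of Eilenberg--Mac Lane spaces and the Conner--Floyd conjecture}, Amer. J. Math. 102 (1980).

\bibitem{Th} R. Thompson, \emph{An unstable change of rings for Morava $E$-theory}, arXiv:1409.3890.

\end{thebibliography}

\end{document}
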